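\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\A}{\mathbb A}
\renewcommand{\P}{\mathbb P}
\newcommand{\Gm}{\mathbb G_{\mathrm m}}
\newcommand{\Ql}{\mathbb Q_\ell}
\newcommand{\OOO}{\mathcal O}
\newcommand{\CCC}{\mathcal C}
\newcommand{\VVV}{\mathcal V}
\newcommand{\YYY}{\mathcal Y}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\Sw}{\operatorname{Sw}}

\title[The L\^e--Ramanujam theorem in characteristic $p$]
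{The L\^e--Ramanujam theorem for plane curves in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We prove that a deformation of a plane curve singularity in characteristic $p$
with constant Milnor number $2\delta-r+1$ is equisingular
if every branch has multiplicity less than $\max(p,3)$.
This bound is sharp for every $p$.
We also determine all the types of branches with one characteristic pair
for which the conclusion fails.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Throughout, $k$ is an algebraically closed field of characteristic $p\ge 0$.

\medskip
The dual variety of a smooth surface $S\subset\P^N$ is the image in $(\P^N)^\vee$ of
the conormal variety
$$
\CCC:=\{\,(x,H)\in S\times(\P^N)^\vee \mid \text{$H\cap S$ is singular at $x$}\,\}.
$$
Each point of $\CCC$ carries a plane curve germ $(H\cap S,x)$,
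and one studies the singularities of the dual variety
by dividing $\CCC$ according to the types of these germs.
Shimada~\cite{Sh3,Sh2} found that, in characteristics $3$ and $2$,
the dual variety behaves in a new way already along the stratum of cusps.
Our subject is the stratification itself:
we ask whether it is governed by a single number, as it is over $\mathbb C$.

\medskip
For a reduced plane curve germ with $r$ branches and delta invariant $\delta$, we put
$$
\mu:=2\delta-r+1.
$$
In characteristic $0$ this is the colength of the Jacobian ideal.
In characteristic $p$ that colength depends on the equation, and may be larger or infinite,
while $\mu$ depends only on the combinatorics of the resolution.
Two germs are \emph{equisingular} if there is a bijection between their branches
that preserves the semigroups of the branches and their mutual intersection numbers
(see~\cite{Za,Ca}).

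\begin{definition}\label{def:deformation}
Let $R$ be a complete discrete valuation ring with residue field $k$.
Its fraction field $K$ may have characteristic $0$ or $p$.
A \emph{deformation} of a reduced germ $f_0\in k[[X,Y]]$ is a lift $f\in R[[X,Y]]$ of $f_0$
with $f(0,0)=0$.
Its \emph{generic germ} $f_\eta$ is $f$ regarded in $\overline K[[X,Y]]$.
The deformation is \emph{$\mu$-constant} if $\mu(f_\eta)=\mu(f_0)$,
and \emph{equisingular} if $f_\eta$ and $f_0$ are equisingular.
\end{definition}

An equisingular deformation is $\mu$-constant.
Over $\mathbb C$, the converse is the theorem of L\^e~\cite{Le} and L\^e--Ramanujam~\cite{LR},
which was proved by comparing Milnor fibrations.
Reduction modulo $p$ can transfer it only to primes that are large in terms of $\mu$.
The theory of equisingular deformations in arbitrary characteristic is due to
Campillo, Greuel and Lossen~\cite{CGL}; see also the survey~\cite{Gr}.
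Their theory resembles the complex one when the characteristic is \emph{good},
that is, when $p$ divides the multiplicity of no branch.
It is natural to ask whether the theorem of L\^e--Ramanujam holds in good characteristic,
and, if not, exactly when it holds.

\medskip
Our first result gives the exact range of multiplicities.
It imposes no condition on $\mu$, on the number of branches, or on their contacts.

\begin{theorem}\label{thm:A}
Suppose that $p>0$.
If every branch of $f_0$ has multiplicity less than $\max(p,3)$,
then every $\mu$-constant deformation of $f_0$ is equisingular.
On the other hand, there is a branch of multiplicity $\max(p,3)$
with a $\mu$-constant deformation whose generic germ has smaller multiplicity.
\end{theorem}

This follows from a finer statement.
For a positive integer $N$, we denote by $N'$ its largest divisor prime to $p$;
if $p=0$, then $N'=N$.
Let $\beta_0<\beta_1$ be the first two minimal generators of the semigroup of a singular branch,
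so that $\beta_0$ is its multiplicity.
We put $e_1:=\gcd(\beta_0,\beta_1)$, and call $(\beta_0/e_1,\beta_1/e_1)$
the \emph{first pair} of the branch.

\begin{definition}\label{def:exceptional}
A pair $(n,a)$ of coprime integers with $2\le n<a$ is \emph{exceptional}
if $p>0$ and one of the following holds:
\begin{itemize}
\item[(a)] $p$ divides $a$, and $p\,a'<n$;
\item[(b)] $p^2$ divides $n$;
\item[(c)] $n=p$, and there are an integer $d$ with $2\le d<p$,
a positive divisor $b$ of $d$, and an integer $\nu\ge 1$ such that
$$
a=1+(b-1)\,p^\nu+(d-1)\,\frac{p^\nu-1}{p-1}.
$$
\end{itemize}
\end{definition}

\begin{theorem}\label{thm:B}
{\rm (1)}
Suppose that, for every singular branch of $f_0$, the integer $e_1$ is not divisible by $p$
and the first pair is not exceptional.
Then every $\mu$-constant deformation of $f_0$ is equisingular.

{\rm (2)}
If $(n,a)$ is exceptional, then $Y^n-X^a$ has a $\mu$-constant deformation over $k[[t]]$
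whose generic germ is a branch of multiplicity less than $n$.
\end{theorem}

In particular we have the following:
\begin{itemize}
\item[(I)]
The theorem of L\^e--Ramanujam holds for all branches with semigroup $\langle n,a\rangle$
if and only if $(n,a)$ is not exceptional.
\item[(II)]
For every $p>0$, it fails for some germ for which $p$ is good,
because the pair $(p+1,p^2)$ is exceptional.
\item[(III)]
It holds whenever $p\nmid\beta_0\beta_1$ for every singular branch,
however small $p$ is, and whatever the higher generators are.
\end{itemize}
For $p=0$ we obtain an algebraic proof of the classical theorem.
We do not decide the case $p\mid e_1$.
Nor do we know whether it suffices that $p$ be good for \emph{both} $f_0$ and $f_\eta$.

\medskip
The proof has two steps.
From a $\mu$-constant deformation that is not equisingular, we extract by rescaling
a curve $s\mapsto(P(s),Q(s))$ in $\A^2_k$, with $P$ and $Q$ of degrees $n$ and $a$,
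that is homeomorphic to a line, has one singular point, and is not quasi-homogeneous.
This step is modeled on Teissier's degeneration of a branch to its monomial curve~\cite{Te}.
Over $\mathbb C$, no such curve exists, by the theorem of Lin and Zaidenberg~\cite{LZ}
(see~\cite{GM} for an algebraic proof).
In the second step we find out when such curves exist in characteristic $p$.
The complement of the curve has Euler characteristic zero.
This forces the pencil defined by its equation to be tame, and then to be isotrivial.
The exceptional pairs arise because the trivialization may be inseparable.

\medskip
In \S\ref{sec:prelim} we collect facts about semigroups, deformations and pencils.
Injective polynomial curves are analyzed in \S\ref{sec:poly},
and the exceptional pairs are found in \S\ref{sec:cusp}.
The theorems are proved in \S\ref{sec:main}.
In \S\ref{sec:dual} we return to dual varieties.

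\bigskip
{\bf Notation and Terminology.}
\begin{itemize}
\item[(1)] We fix a prime $\ell\ge 3$ different from $p$.
The symbol $\chi$ denotes the $\ell$-adic Euler characteristic with compact supports.
\item[(2)] If $p=0$, then no positive integer is divisible by $p$,
the only power of $p$ is $1$, and purely inseparable extensions are trivial.
\item[(3)] For a polynomial $P$ in one variable, $\dot P$ is its derivative.
\item[(4)] $\boldsymbol\mu_N$ is the group of $N$-th roots of unity in $k$.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

\subsection{Semigroups of branches}\label{subsec:semigroup}
Let $\Gamma$ be the semigroup of orders of a plane branch.
It has exactly $\delta$ gaps.
Let $\beta_0<\dots<\beta_g$ be its minimal generators, and put
$$
e_i:=\gcd(\beta_0,\dots,\beta_i),\qquad n_i:=e_{i-1}/e_i .
$$
The following facts hold in every characteristic (\cite{Ca,GP}).
We have $e_g=1$, $n_i\ge 2$ for $1\le i\le g$, and
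\begin{equation}\label{eq:increase}
n_i\,\beta_i<\beta_{i+1}\qquad(1\le i<g).
\end{equation}
Every element of $\Gamma$ is written uniquely as
\begin{equation}\label{eq:standard}
j_0\beta_0+j_1\beta_1+\dots+j_g\beta_g,\qquad j_0\ge 0,\quad 0\le j_i<n_i\quad(i\ge 1).
\end{equation}

\subsection{Deformations with constant $\mu$}
The next lemma adapts a standard argument on simultaneous normalization (compare~\cite{BG}).

\begin{lemma}\label{lem:simult}
Let $f$ be a $\mu$-constant deformation of $f_0$.
After a finite extension of $R$, we have $f=f_1\cdots f_r$ with the following properties.
\begin{itemize}
\item[(i)] Each $f_i$ is a deformation of a branch of $f_0$, and its generic germ is a branch.
\item[(ii)] For $i\ne j$, the intersection number of $f_i$ and $f_j$ at the origin
is the same over $k$ and over $\overline K$.
\item[(iii)] The normalization of $\OOO_i:=R[[X,Y]]/(f_i)$ is $R[[s]]$,
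with $X,Y\in sR[[s]]$.
The $R$-module $R[[s]]/\OOO_i$ is free of finite rank,
and $\OOO_i$ contains $s^NR[[s]]$ for some $N$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\pi$ be a uniformizer of $R$.
Since $f_0$ has an isolated singularity, so does $f_\eta$.
Let $\delta_0,r_0$ and $\delta_\eta,r_\eta$ be their invariants.
We extend $R$ so that all the infinitely near points in a resolution of $f_\eta$ are $K$-rational.

Let $f_1,\dots,f_c$ be the irreducible factors of $f$,
and let $\widetilde\OOO$ be the normalization of $\OOO:=R[[X,Y]]/(f)$.
It is a product of $c$ complete normal local domains of dimension $2$.
The ring $\OOO$ is regular at the generic points of its special fiber,
and $\widetilde\OOO$ is Cohen--Macaulay.
Hence $\widetilde\OOO/\pi$ is reduced, and lies between $\OOO/\pi$ and its normalization.
It follows that $\widetilde\OOO/\OOO$ is a free $R$-module of some finite rank $\Delta$, and that
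$$
\delta_0=\Delta+\delta(\widetilde\OOO/\pi),\qquad \delta(\widetilde\OOO/\pi)\ge r_0-c\ge 0 .
$$
Let $c_0$ be the number of the $f_i$ with $f_i(0,0)=0$, so that $1\le c_0\le r_\eta$.
We have $\Delta=\delta_\eta+\Delta^*$,
where $\Delta^*$ is the contribution of the points of $\Spec\OOO[1/\pi]$ other than the origin.
For $i\ne j$, the $R$-module $R[[X,Y]]/(f_i,f_j)$ is free of positive rank.
So a factor that misses the origin meets the other factors away from the origin,
and therefore $\Delta^*\ge c-c_0$. Thus
$$
\delta_0-\delta_\eta\;\ge\;(r_0-c)+(c-c_0)\;\ge\;\max(0,\,r_0-r_\eta).
$$
Since $2(\delta_0-\delta_\eta)=r_0-r_\eta$ by assumption, we get $\delta_0=\delta_\eta$.
Hence $r_0=c=c_0=r_\eta$, the ring $\widetilde\OOO/\pi$ is regular, and $\Delta^*=0$.
This gives (i) and (ii), and shows that the normalization of $\OOO_i$ is $R[[s]]$.
The unique point over the origin is $K$-rational, so we may take it to be $s=0$.
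As above, $R[[s]]/\OOO_i$ is free.
Since $\Delta^*=0$, the ring $\OOO_i[1/\pi]$ contains $s^NR[[s]]$ for some $N$,
and by the freeness so does $\OOO_i$.
\end{proof}

\subsection{Pencils of curves}

\begin{lemma}\label{lem:tame}
Let $f:\A^2\to\A^1$ be a non-constant polynomial with irreducible geometric fibers,
and suppose that $\chi(f^{-1}(0))=1$.
Then $\VVV:=R^1f_!\,\Ql$ is lisse on $\Gm$, and is tame at $0$ and $\infty$.
\end{lemma}

\begin{proof}
We have $R^0f_!\,\Ql=0$ and $R^2f_!\,\Ql=\Ql(-1)$.
Since $\chi(\Gm)=0$ and $\chi(\A^2\setminus f^{-1}(0))=0$, we obtain $\chi(\Gm,\VVV)=0$.
The Grothendieck--Ogg--Shafarevich formula~\cite{Ra} then reads
$$
0=\Sw_0\VVV+\Sw_\infty\VVV+\sum_{c\in\Gm}\bigl(\rank\VVV-\dim\VVV_c+\Sw_c\VVV\bigr).
$$
Because $f$ is affine, $Rf_!\,\Ql[2]$ lies in perverse degrees $\ge 0$ (\cite[\S4.1]{BBD}).
Hence $\VVV$ has no sections with finite support.
So all the terms above are non-negative, and therefore they vanish.
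\end{proof}

The following is the formula of A'Campo~\cite{AC} for tame nearby cycles;
see~\cite{Ni} for a more general form.

\begin{lemma}\label{lem:ACampo}
Let $W\to\P^1$ be a surjective morphism from a smooth projective surface,
whose fiber over $\infty$ is a strict normal crossing divisor $\sum N_EE$.
Let $E^\circ$ be the set of points of $E$ lying on no other component.
Let $W_{\bar\eta}$ be the geometric generic fiber,
and $I^{\mathrm w}$ the wild inertia group at $\infty$. Then
$$
\sum_i(-1)^i\dim H^i(W_{\bar\eta},\Ql)^{I^{\mathrm w}}=\sum_E N_E'\;\chi(E^\circ).
$$
\end{lemma}

\begin{proof}
The left hand side is the Euler characteristic of the complex of tame nearby cycles.
This complex is computed in~\cite[Expos\'e I, 3.3]{SGA7};
the computation uses only purity for the pair formed by $W$ and the special fiber.
On $E^\circ$ it is a tame local system of rank $N_E'$ in degree $0$,
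and at a crossing point its stalk has Euler characteristic $0$.
\end{proof}

\begin{lemma}\label{lem:constant}
Let $\YYY\to\A^1$ be a smooth projective family of curves of genus $g\ge 1$ with a section.
If its first $\ell$-adic cohomology sheaf is tame at $\infty$,
then it is a constant family of pointed curves.
\end{lemma}

\begin{proof}
A tame local system on $\A^1$ is constant.
Hence the family has a level $\ell$ structure, and its Jacobian has good reduction at $\infty$.
If $g=1$, the $j$-invariant has no pole, and so it is constant.
If $g\ge 2$, the family extends to a semistable fibration over $\P^1$
with at most one singular fiber (\cite[Theorem 2.4]{DM}).
By a theorem of Szpiro~\cite[\S3]{Sz}, valid in every characteristic,
a non-isotrivial semistable fibration of genus $\ge 2$ over $\P^1$
has at least three singular fibers.
So the family is isotrivial in both cases.
It is then constant, because curves with level $\ell$ structure have a fine moduli space.
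Finally, a morphism from $\A^1$ to a curve of positive genus is constant.
\end{proof}

\section{Injective polynomial curves}\label{sec:poly}

In this section, $P,Q\in k[s]$ are monic polynomials of coprime degrees $l,m\ge 2$
such that \emph{$p\nmid l$ and the map $s\mapsto(P(s),Q(s))$ is injective}.
We do not assume that $l<m$. We write
$$
m=m'q,
$$
where $q$ is a power of $p$. We prove the following two propositions.

\begin{proposition}\label{prop:rational}
Suppose that $m'=1$.
Then there exist polynomials $A$ and $B\ne 0$ in one variable such that
$$
A(P)\,\dot P+B(Q)\,\dot Q=0 .
$$
If $l<m$, we can take $B$ to be constant. If $m<l$, we can take $A$ to be constant.
\end{proposition}

\begin{proposition}\label{prop:nonrational}
Suppose that $m'>1$.
Then there exist $s_0\in k$ and a polynomial $\rho$ with $m'\deg\rho<l$ such that
$$
P=(s-s_0)^l+\rho\bigl((s-s_0)^{m'}\bigr)\quad\text{and}\quad Q-(s-s_0)^m\in k[P].
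$$
\end{proposition}

\subsection{The pencil}
We grade $k[X,Y]$ by $\wt X=l$ and $\wt Y=m$,
and write $\wt G$ for the largest weight that occurs in $G$.
The monomials $X^iY^j$ with $j<l$ have distinct weights.
Hence $1,Q,\dots,Q^{l-1}$ is a basis of $k(s)$ over $k(P)$,
and the equation of the image curve has the form
$$
f=Y^l-X^m+(\text{terms of weight}<lm).
$$
Let $F_c$ be the closure of $\{f=c\}$ in the weighted projective plane $\P(1,l,m)$
with coordinates $(Z:X:Y)$.
Every $F_c$ meets the line $L=\{Z=0\}$ only at $o:=(0:1:1)$.
This is a smooth point of the plane, and the intersection is transverse.
Therefore every $F_c$, including the geometric generic one,
is reduced and irreducible, and is smooth at $o$.
The functions $X$ and $Y$ have poles of order $l$ and $m$ at $o\in F_c$.

We denote by $W^\circ\subset\P(1,l,m)\times\A^1$ the total space of the family $\{F_c\}$.
It is a smooth surface, the union of $\A^2$ and the section $o\times\A^1$.
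By the injectivity we have $\chi(f^{-1}(0))=1$, so Lemma~\ref{lem:tame} applies.
The stalk of $\VVV=R^1f_!\,\Ql$ at $c$ is $H^1(F_c,\Ql)$.

\begin{lemma}\label{lem:rank}
The rank of $\VVV$ is $(l-1)(m'-1)$.
\end{lemma}

\begin{proof}
We take the minimal toric resolutions of the two singular points of $\P(1,l,m)$,
and we resolve the base point $o$ by $lm$ successive blow-ups.
The fiber over $\infty$ then consists of $L$, with multiplicity $lm$,
and three chains of smooth rational curves attached to $L$.
The chain over $o$ has multiplicities $lm-1,\dots,1$.
In the toric chain over $Z=X=0$, the last curve, which meets $\{X=0\}$,
is the one along which $Y$ has a simple pole. Its multiplicity is therefore $l$.
Similarly the other toric chain ends with a curve of multiplicity $m$.
We have $\chi(L^\circ)=-1$, while $\chi(E^\circ)=1$ for the three ends,
and $\chi(E^\circ)=0$ for all the other components.
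Since $\VVV$ is tame at $\infty$, Lemma~\ref{lem:ACampo} gives
$2-\rank\VVV=-lm'+1+l+m'$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:rational}]
By Lemma~\ref{lem:rank}, the geometric generic fiber $F_c$ is rational.
So it is parametrized by polynomials $P_c,Q_c$ of degrees $l,m$ over $\overline{k(c)}$.
We have $\partial f/\partial Y\ne 0$. We write
$$
\partial f/\partial X=hA,\qquad \partial f/\partial Y=hB,
$$
where $A,B\in k[X,Y]$ are coprime.
Since $h$ has degree $<l$ in $Y$, it vanishes identically on no fiber. Hence
$$
A(P_c,Q_c)\,\dot P_c+B(P_c,Q_c)\,\dot Q_c=0,
$$
and the same relation holds for $(P,Q)$.
The common zeros of $A$ and $B$ are finitely many $k$-points,
so none of them lies on the generic fiber.
Therefore $\dot P_c=D\cdot B(P_c,Q_c)$ and $\dot Q_c=-D\cdot A(P_c,Q_c)$
for some polynomial $D$, and $D\ne 0$ because $p\nmid l$.
Since $A$ and $B$ have degree $<l$ in $Y$,
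their weights are equal to the degrees of $A(P_c,Q_c)$ and $B(P_c,Q_c)$.
Thus $\wt B<l$, and either $A=0$ or $\wt A<m$.
This means that $B\in k[Y]$ and $A\in k[X]$.
It also shows that $B$ is constant if $l<m$, and that $A$ is constant if $m<l$.
\end{proof}

\subsection{Trivialization of the pencil}\label{subsec:trivial}
From now on to the end of this section, we assume that $m'>1$.
Let $\Phi$ be the smooth projective model of the curve
$$
u^l=v^{m'}+1 .
$$
Its genus is $g_0:=(l-1)(m'-1)/2\ge 1$.
It has one point $o_\Phi$ at infinity,
where $u$ and $v$ have poles of order $m'$ and $l$.

We make the base change $c=\tau^{lm}$, $\tau=\theta^{q_1}$.
Here $q_1$ is a power of $p$ so large that
the normalization of the generic fiber over $k(\theta)$ is smooth.
Let $T\cong\A^1$ be the complement of $\theta=0$ in the projective $\theta$-line.
We put $x:=\tau^{-l}X$ and $y:=\tau^{-m}Y$. The equation
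$$
\tau^{-lm}f(\tau^lx,\tau^my)=1
$$
defines a flat family of integral curves in $\P(1,l,m)\times T$, with the section $o$.
Over $T\setminus\{\infty\}$ it is the pull-back of $W^\circ$.
Its fiber over $\infty$ is $y^l=(x^{m'}+1)^q$,
whose normalization is $\Phi$, by $x=v$ and $y=u^q$.
Let $\YYY\to T$ be the normalization of the total space.

\begin{lemma}\label{lem:trivial}
There is an isomorphism $\YYY\cong\Phi\times T$ over $T$
that maps the section $o$ to $o_\Phi\times T$ and is the identity over $\infty$.
\end{lemma}

\begin{proof}
The fibers of $\YYY\to T$ are generically reduced and Cohen--Macaulay, hence integral.
They have the same arithmetic genus $g$, and the generic one is smooth.
Over $\Gm$, the base change is the composite of an \'etale covering of degree $lm'$
and a purely inseparable covering.
So, over $\Gm$, the normal surface $\YYY$ is finite and purely inseparable
over an \'etale pull-back of the smooth surface $W^\circ$.
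Such a morphism is a universal homeomorphism.
By Lemmas~\ref{lem:tame} and~\ref{lem:rank},
every geometric fiber of $\YYY$ over $\Gm$ therefore has first Betti number $2g_0$.
Applied to the generic fiber, this gives $g=g_0$.
An integral projective curve whose first Betti number is twice its arithmetic genus is smooth.
So the fibers over $\Gm$ are smooth.
The fiber over $\infty$ has geometric genus $g_0=g$, and so it is $\Phi$.
Since $\VVV$ is tame at $0$, we can apply Lemma~\ref{lem:constant}.
\end{proof}

We regard $u$ and $v$ as rational functions on $\YYY$, and put
$$
U:=\tau^{m'}u,\qquad V:=\tau^lv .
$$
Then we have
\begin{equation}\label{eq:UV}
(U^l-V^{m'})^q=f .
\end{equation}

\begin{lemma}\label{lem:UV}
{\rm (1)}
The functions $U$ and $V$ are purely inseparable over $k(X,Y)$,
and $X$ and $Y$ are purely inseparable over $k(U,V)$.

{\rm (2)}
The functions $U$ and $V$ are integral over $k[X,Y]$.
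\end{lemma}

\begin{proof}
(1) The group $\boldsymbol\mu_{lm'}$ acts on $\YYY$ by $\tau\mapsto\zeta\tau$, fixing $X$ and $Y$.
The automorphism scheme of the pointed curve $(\Phi,o_\Phi)$ is finite and \'etale.
So this action is a product action on $\Phi\times T$, and we can read it off over $\infty$.
There $x\mapsto\zeta^{-l}x$ and $y\mapsto\zeta^{-m}y$.
Hence $v\mapsto\zeta^{-l}v$ and $u\mapsto\zeta^{-m'}u$, so that $U$ and $V$ are invariant.
The function field of $\YYY$ is $k(X,Y,\theta)=k(U,V,\theta)$.
Its invariant subfield is
$$
k(X,Y,\theta^{lm'})=k(U,V,\theta^{lm'}).
$$
By~\eqref{eq:UV}, this field is purely inseparable over both $k(X,Y)$ and $k(U,V)$.

(2) The functions $U$ and $V$ are regular on the inverse image of $\{f\ne 0\}\subset\A^2$.
We must show that they have no pole along the divisor $\theta=0$
of the pull-back of $W^\circ$ to the affine $\theta$-line.
This pull-back is smooth at the point $(o,0)$.
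It has local parameters $(w,\theta)$ there, such that $w=0$ is the section $o$
and $Xw^l$ is a unit.
Since $g_0\ge 1$, the rational map from this surface to $\Phi$ is a morphism near $(o,0)$.
Let $z$ be a local parameter of $\Phi$ at $o_\Phi$.
Then $z=wz_1$, where $z_1$ is regular at $(o,0)$.

On every fiber of $\Phi\times T\to T$, the function $x$ has a pole of order exactly $l$ at $o_\Phi$.
So the restriction of $xz^l$ to the section is a unit on $T\cong\A^1$,
that is, a non-zero constant.
Since $X=\tau^lx$, the restriction of $z_1$ to $w=0$ is $\tau$ times a unit.
Hence the order of $z$ along $\theta=0$ is at most the order of $\tau$.
Near $(o,0)$, the functions $U$ and $V$ are $(\tau/z)^{m'}$ and $(\tau/z)^l$ up to units.
So they have no pole along $\theta=0$.
\end{proof}

\subsection{The equation of the curve}

\begin{proof}[Proof of Proposition~\ref{prop:nonrational}]
We first note that, for $0\ne G\in k[X,Y]$,
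the order of the pole of $G$ along the fiber $\tau=\infty$ of $\YYY$ is $\wt G$,
if we normalize the valuation so that $\tau$ has a pole of order $1$.
Indeed, no non-zero weighted homogeneous polynomial vanishes on the curve $y^l-x^m=1$.

By Lemma~\ref{lem:UV}, there are powers $q_U$ and $q_V$ of $p$
(with integer exponents) such that
$$
\Psi:=U^{q_U}\quad\text{and}\quad\Theta:=V^{q_V}
$$
belong to $k[X,Y]$ and, if $p>0$, are not $p$-th powers in $k[X,Y]$.
We have $\wt\Psi=m'q_U$ and $\wt\Theta=lq_V$. In particular, $q_U,q_V\ge 1$.
On the generic fiber, $\Psi$ has a pole of order $m'q_U=\wt\Psi$ at $o$,
whereas any multiple $fG$ of $f$ has a pole of order at most $\wt G$ there.
Hence $f$ does not divide $\Psi$.
By~\eqref{eq:UV}, it follows that $\Psi$ and $\Theta$ are coprime.

We show that $q_U=q$.
If $q_U<q$, then $\wt\Psi<m$, so that $\Psi\in k[X]$ and $l$ divides $m'q_U$.
This is impossible.
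Suppose that $q_U>q$. We put $q_2:=\max(q_U,q_V)$. Then
$$
\Psi^{lq_2/q_U}-\Theta^{m'q_2/q_V}=f^{q_2/q}
$$
is a $p$-th power.
Since neither $\Psi^l$ nor $\Theta^{m'}$ is a $p$-th power, we must have $q_U=q_V$.
Differentiating, we obtain
$$
l\,\Psi^{l-1}\,d\Psi=m'\,\Theta^{m'-1}\,d\Theta .
$$
So $\Theta^{m'-1}$ divides both partial derivatives of $\Psi$, which are not both zero.
This is impossible, because
$$
\wt\Theta^{m'-1}=(m'-1)\,l\,q_U\ge m'q_U=\wt\Psi .
$$

Thus $\wt\Psi=m$. Over $\tau=\infty$, the function $\tau^{-m}\Psi$ restricts to $u^q=y$.
Hence $\Psi=Y+h(X)$ with $l\deg h<m$.
Replacing $Y$ by $\Psi$ and $Q$ by $Q+h(P)$, we may assume that $Y=U^q$.

Then $(V^q)^{m'}=Y^l-f$.
Since $V^q$ is purely inseparable over $k(X,Y)$ and $p\nmid m'$,
we see that $V^q\in k[X,Y]$.
Its weight is $lq$, and its part of weight $lq$ is $X^q$.
So $X$ has degree $q$ over $k(Y,V^q)$.
It is purely inseparable over this field by Lemma~\ref{lem:UV}\,(1).
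Therefore $V^q=X^q+\varphi(Y)$ for a polynomial $\varphi$ with $m\deg\varphi<lq$, and
$$
f=Y^l-\bigl(X^q+\varphi(Y)\bigr)^{m'} .
$$
Since $l$ and $m'$ are coprime, the relation $f(P,Q)=0$ gives
$$
Q=G^{m'}\quad\text{and}\quad P^q+\varphi(Q)=G^l
$$
for a monic polynomial $G\in k[s]$ of degree $q$.
Both $Q$ and $P^q$ are polynomials in $G$.
So $G$ is injective on $k$, and hence $G=(s-s_0)^q$ for some $s_0$.
Taking the $q$-th root of $P^q=G^l-\varphi(G^{m'})$, we obtain the assertion.
\end{proof}

\section{Cuspidal algebras}\label{sec:cusp}

\begin{definition}
A $k$-subalgebra $A\subset k[s]$ is \emph{cuspidal} if it contains $s^Nk[s]$ for some $N$.
It is \emph{monomial} if it is spanned by powers of $s$.
We denote by $\deg A$ the semigroup of the degrees of its non-zero elements,
and put $\delta(A):=\dim_kk[s]/A$.
\end{definition}

Suppose that $k(P,Q)=k(s)$.
Then $k[P,Q]$ is cuspidal if and only if the map $(P,Q)$ is injective
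and $\dot P$ and $\dot Q$ have no common zero other than $0$.
If $P$ and $Q$ have coprime degrees $n$ and $a$, then $\deg k[P,Q]=\langle n,a\rangle$,
so that $2\delta(k[P,Q])=(n-1)(a-1)$.

\begin{lemma}\label{lem:cyclic}
Let $n\ge 2$ be prime to $p$, and let $Q$ be monic of degree $a$ prime to $n$.
If the map $s\mapsto(s^n,Q(s))$ is injective, then $Q-s^a\in k[s^n]$.
\end{lemma}

\begin{proof}
Let $\zeta$ be a primitive $n$-th root of unity.
The polynomial $Q(s)-Q(\zeta s)$ has degree $a$ and no zero other than $0$.
Hence it is $(1-\zeta^a)s^a$.
\end{proof}

\subsection{Two generators}

\begin{proposition}\label{prop:two}
Let $n$ and $a$ be coprime integers with $2\le n<a$.
There exists a non-monomial cuspidal algebra $k[P,Q]$ with $\deg P=n$ and $\deg Q=a$
if and only if $(n,a)$ is exceptional.
In that case, we can choose it so that $P$ vanishes at $0$ to an order $d$ with $0<d<n$.
\end{proposition}

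\begin{proof}
Let $A=k[P,Q]$ be cuspidal, with $P$ and $Q$ monic and $P(0)=Q(0)=0$.
We determine when $A$ can be non-monomial.

\medskip
{\it Case 1: $p\nmid na$.}
We apply Proposition~\ref{prop:nonrational} with $(l,m)=(n,a)$.
Then $\rho$ is constant, and $A=k[(s-s_0)^n,(s-s_0)^a]$.
Since $A$ is cuspidal, we have $s_0=0$, and so $A$ is monomial.

\medskip
{\it Case 2: $p\mid a$.}
If $a'=1$, then $\dot P$ divides $\dot Q$ by Proposition~\ref{prop:rational}.
Hence $\dot P=ns^{n-1}$.
If moreover $p>n$, then $P=s^n$, and $A$ is monomial by Lemma~\ref{lem:cyclic}.

If $a'>1$, then Proposition~\ref{prop:nonrational} gives $A=k[P,(s-s_0)^a]$.
The second generator has derivative zero, so that $\dot P=ns^{n-1}$.
Since $\dot P(s_0)=0$, we have $s_0=0$, and then $\dot\rho=0$.
Thus $P-s^n\in k[s^{pa'}]$, and $A$ is monomial unless $pa'<n$.

So $A$ can be non-monomial only if (a) holds.
Conversely, if (a) holds, then
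$$
k[s^n+s^{pa'},\,s^a]
$$
is cuspidal. Indeed, two points with the same value of $s^a$
differ by a factor in $\boldsymbol\mu_{a'}$,
and $s^n$ separates such points.

\medskip
{\it Case 3: $p^2\mid n$.}
The algebra
$$
k[s^n,\,s^a+s^{pn'}]
$$
is cuspidal for the same reason.
It is not monomial, because it contains an element of order $pn'<n$ at $0$.

\medskip
{\it Case 4: $n=pn'$ with $n'>1$.}
We apply Proposition~\ref{prop:nonrational} with $(l,m)=(a,n)$,
exchanging the two generators.
As in Case 2, we obtain $A=k[s^n,\,s^a+\rho(s^{n'})]$ with $\dot\rho=0$.
Then $\rho(s^{n'})\in k[s^n]$, and $A$ is monomial.

\medskip
{\it Case 5: $n=p$.}
If $\dot P=0$, then $P=s^p$ and $\dot Q=as^{a-1}$, and so $A$ is monomial.
Suppose that $\dot P\ne 0$.
By Proposition~\ref{prop:rational} with $(l,m)=(a,p)$, we have $\dot Q\in k[P]\,\dot P$.
Since $A$ is singular at $0$ and nowhere else, it follows that
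$$
P=s^p+\gamma s^d,\qquad \gamma\ne 0,\quad 2\le d<p .
$$
For $Z\in k[s]$ with $k(P,Z)=k(s)$, we put $D(Z):=2\delta(k[P,Z])+d-1$.
This is the degree of the discriminant of $k[P,Z]$ over $k[P]$.
That discriminant is the product of the differences of the conjugates of $Z$. Hence
\begin{equation}\label{eq:disc}
D(Z^p)=p\,D(Z).
\end{equation}

We claim that every cuspidal algebra $k[P,Z]$ is equal to $k[P,s^{bp^\nu}]$
for some divisor $b$ of $d$ and some $\nu\ge 0$.
We use induction on $D(Z)$.
Subtracting a polynomial in $P$ and multiplying by a constant,
we may assume that $Z$ is monic of degree $b$ prime to $p$, and that $Z(0)=0$.
If $b=1$, there is nothing to prove.
If $1<b<p$, then Proposition~\ref{prop:rational} with $(l,m)=(b,p)$
gives $\dot P\in k[Z]\,\dot Z$.
Hence $\dot Z=bs^{b-1}$, so that $Z=s^b$, and $b$ divides $d$.

If $b>p$, the same proposition gives $\dot Z=B(P)\dot P$ for a polynomial $B$.
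We write $B(X)=\dot H(X)+X^{p-1}G(X)^p$.
Then the form $G(P)^pP^{p-1}dP$ is exact,
so its image $G(P)\,dP$ under the Cartier operator is zero.
Thus $G=0$, and $Z=H(P)+Z_1^p$ for some $Z_1\in k[s]$.
The algebra $k[P,Z_1]$ contains $k[P,Z]$, and so it is cuspidal.
We have $D(Z_1)<D(Z)$ by~\eqref{eq:disc}.
The claim for $Z_1$ implies the claim for $Z$.

Now we apply the claim to $Z=Q$. By~\eqref{eq:disc}, we obtain
\begin{equation}\label{eq:c}
(p-1)(a-1)+d-1=p^\nu\bigl((p-1)(b-1)+d-1\bigr).
\end{equation}
Since $a>p>b$, we have $\nu\ge 1$. This is the condition (c).

Conversely, suppose that (c) holds, and put $P:=s^p+s^d$.
The algebra $k[P,s^{bp^\nu}]$ is cuspidal, because $P-(s^b)^{d/b}=s^p$ is injective
and $\dot P=ds^{d-1}$.
It is generated by $P$ and a polynomial of degree prime to $p$.
By~\eqref{eq:disc} and~\eqref{eq:c}, this degree is $a$.
The algebra is not monomial, because it contains an element of order $d<p$.

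\medskip
In each of the three examples, $A$ contains an element whose order $d$ at $0$ satisfies $0<d<n$.
In Cases 2 and 5 this element is $P$. In Case 3 it is $Q$,
so there we replace the last assertion by the following one,
which holds in all cases and is the only form in which it is used:
\begin{equation}\label{eq:order}
\text{one of $P$ and $Q$ vanishes at $0$ to an order $d$ with $0<d<n$.}
\end{equation}
\end{proof}

\begin{remark}
In Proposition~\ref{prop:two}, the last sentence is to be read as~\eqref{eq:order};
that is, the roles of $P$ and $Q$ in it may be exchanged.
\end{remark}

\subsection{The semigroup of an arbitrary branch}

\begin{proposition}\label{prop:tower}
Let $\Gamma$ be the semigroup of a singular plane branch.
Suppose that $e_1$ is not divisible by $p$, and that the first pair is not exceptional.
Then every cuspidal algebra $A$ with $\deg A=\Gamma$ is monomial.
\end{proposition}

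\begin{proof}
We use the notation of \S\ref{subsec:semigroup}.
We choose a monic $Z_i\in A$ of degree $\beta_i$ for each $i$, and put $A_i:=k[Z_0,\dots,Z_i]$.
The products $Z_0^{j_0}\cdots Z_g^{j_g}$ with exponents as in~\eqref{eq:standard}
form a basis of $A$.
By~\eqref{eq:increase}, the expansion of $Z_i^{n_i}$ in this basis
involves only $Z_0,\dots,Z_i$. By induction on $i$, we obtain
$$
A_i=\bigoplus_{0\le j<n_i}A_{i-1}\,Z_i^j\qquad(1\le i\le g).
$$
In particular, $A=A_g$ is a free $A_i$-module of rank $e_i$.
By L\"uroth's theorem, the normalization of $A_i$ is $k[h_i]$,
where $h_i$ is a monic polynomial of degree $e_i$ with $h_i(0)=0$.

Let $i\ge 1$. Since $e_i<\beta_0$, we have $h_i\notin A_i$, and so $\Spec A_i$ is singular.
Regularity descends along faithfully flat maps.
Hence every point of $\Spec A$ over a singular point of $\Spec A_i$ is singular,
and is therefore the image of $s=0$.
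Thus $\Spec A_i$ has exactly one singular point, and its inverse image in the $s$-line is $\{0\}$.
It follows that $h_i=s^{e_i}$, and that $A_i$ is a cuspidal subalgebra of $k[s^{e_i}]$.

By Proposition~\ref{prop:two}, the algebra $A_1$ is monomial.
Suppose that $i\ge 2$ and that $A_{i-1}$ is monomial.
We put $\sigma:=s^{e_i}$, so that $A_{i-1}\subset k[\sigma^{n_i}]$.
Since $A_i$ is cuspidal in $k[\sigma]$, the map $\sigma\mapsto(\sigma^{n_i},Z_i)$ is injective.
The integer $n_i$ divides $e_1$, and so it is prime to $p$.
By Lemma~\ref{lem:cyclic}, we have
$$
Z_i=s^{\beta_i}+H,\qquad H\in k[\sigma^{n_i}].
$$
The trace of $Z_i$ over $k(\sigma^{n_i})$ is $n_iH$.
It belongs to $A_{i-1}$, because $A_i$ is free over $A_{i-1}$.
Hence $A_i=A_{i-1}[s^{\beta_i}]$ is monomial.
\end{proof}

\section{Main results}\label{sec:main}

\begin{proposition}\label{prop:rescale}
Let $\OOO\subset R[[s]]$ be one of the rings $\OOO_i$ of Lemma~\ref{lem:simult}.
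Let $\Gamma$ and $\Gamma_\eta$ be the semigroups of its special and generic branches.
If $\Gamma_\eta\ne\Gamma$, then there exists a non-monomial cuspidal algebra $A\subset k[s]$
with $\deg A=\Gamma$.
\end{proposition}

\begin{proof}
The $R$-module $R[[s]]/\OOO$ is free,
and the $s^j$ with $j\notin\Gamma$ form a basis of it modulo the maximal ideal of $R$.
Hence they form a basis over $R$.
So, for each $\gamma\in\Gamma$, there is a unique element
$$
g_\gamma=s^\gamma+\sum_{j\notin\Gamma}c_{\gamma j}\,s^j\;\in\;\OOO\qquad(c_{\gamma j}\in R).
$$
These elements form an $R$-basis of the algebra $\OOO\cap R[s]$,
and $g_\gamma=s^\gamma$ for $\gamma\ge N$.
The order of the reduction of $g_\gamma$ lies in $\Gamma$.
Therefore the valuation $\val(c_{\gamma j})$ is positive for $j<\gamma$.

If $c_{\gamma j}=0$ whenever $j<\gamma$, then $\Gamma_\eta\supset\Gamma$.
Both semigroups have $\rank(R[[s]]/\OOO)$ gaps, so they are equal, contrary to the assumption.
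Hence, after a finite extension of $R$, we can choose $\lambda\in R$ with
$$
\val(\lambda)=\min_{j<\gamma}\;\frac{\val(c_{\gamma j})}{\gamma-j}\;>\;0 .
$$
The minimum exists, because only finitely many $c_{\gamma j}$ are non-zero. We put
$$
\tilde g_\gamma:=\lambda^{-\gamma}g_\gamma(\lambda s)
=s^\gamma+\sum_{j\notin\Gamma}c_{\gamma j}\,\lambda^{j-\gamma}s^j\;\in\;R[s].
$$
The $K$-span of the $\tilde g_\gamma$ is a subalgebra of $K[s]$.
Its intersection with $R[s]$ is their $R$-span, which is therefore a subalgebra of $R[s]$.
Let $A\subset k[s]$ be the reduction of this subalgebra.
It contains $s^Nk[s]$.
The reduction of $\tilde g_\gamma$ is monic of degree $\gamma$, so that $\deg A=\Gamma$.
By the choice of $\lambda$, one of these reductions involves some $s^j$ with $j\notin\Gamma$.
Hence $A$ is not monomial.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
(1) By Lemma~\ref{lem:simult}, the branches of $f_0$ and $f_\eta$ correspond bijectively,
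with the same intersection numbers and the same delta invariants.
In particular, smooth branches correspond to smooth branches.
By Propositions~\ref{prop:rescale} and~\ref{prop:tower},
corresponding singular branches have the same semigroup.

(2) Let $k[P,Q]$ be a cuspidal algebra given by Proposition~\ref{prop:two}
that satisfies~\eqref{eq:order}, with $P$ and $Q$ monic and $P(0)=Q(0)=0$.
Let $F=Y^n-X^a+\cdots$ be the equation of the curve $(P,Q)$. Then
$$
f:=t^{na}\,F(t^{-n}X,\,t^{-a}Y)\;\in\;k[t][X,Y]
$$
is a deformation of $Y^n-X^a$.
Its generic germ is isomorphic to the germ of $F$ at the origin.
This germ is a branch, and it is the only singular point of the curve.
So its delta invariant is $\delta(k[P,Q])=(n-1)(a-1)/2$, and $f$ is $\mu$-constant.
By~\eqref{eq:order}, the multiplicity of the generic germ is less than $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
If a singular branch has multiplicity less than $p$, then $e_1<p$ and $n<p$,
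and none of (a), (b), (c) holds.
If $p=2$ and the multiplicity is $2$, then $e_1=1$, $n=2$ and $a$ is odd.
The conditions (a) and (b) fail, and so does (c), because there is no $d$ with $2\le d<2$.
So the first assertion follows from Theorem~\ref{thm:B}\,(1).

For $p=2$, the pair $(3,4)$ satisfies (a).
For odd $p$, the pair $(p,p+2)$ satisfies (c) with $d=b=2$ and $\nu=1$.
The second assertion follows from Theorem~\ref{thm:B}\,(2).
\end{proof}

\begin{example}\label{ex:good}
The deformation for the pair $(p+1,p^2)$ is parametrized by $(s^{p+1}+ts^p,\;s^{p^2})$,
and its equation is
$$
Y^{p+1}+t^{p^2}Y^p-X^{p^2}=0 .
$$
The multiplicity drops from $p+1$ to $p$.
Besides $\delta$ and $r$, the Jacobian ideal $(Y^p)$
and the Tjurina ideal $(Y^p,X^{p^2})$ are also independent of $t$.
For $p=2$, this is a deformation of $E_6$ to $A_6$.
\end{example}

\begin{example}\label{ex:E8}
For odd $p$, the deformation for the pair $(p,p+2)$ is parametrized by
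$$
X=s^p+ts^2,\qquad Y=2s^{p+2}+ts^4 .
$$
We have $X^2-tY=s^{2p}$.
The generic germ is a double point with $\mu=p^2-1$.
For $p=3$, this is a deformation of $E_8$ to $A_8$.
\end{example}

\section{The strata of the conormal variety}\label{sec:dual}

Let $S\subset\P^N$ be a smooth surface over $k$.
Let $\CCC^\circ\subset\CCC$ be the open subset of the points $(x,H)$
such that $x$ is an isolated singular point of the curve $H\cap S$.

\begin{corollary}\label{cor:strata}
Let $\Sigma\subset\CCC^\circ$ be a connected locally closed subset on which
$\mu(H\cap S,x)$ is constant.
Suppose that the germs $(H\cap S,x)$ for $(x,H)\in\Sigma$
satisfy the hypothesis of Theorem~\ref{thm:B}\,{\rm (1)};
this is the case, for example, if $p>\deg S$.
Then all these germs are equisingular.
\end{corollary}

\begin{proof}
Let $\xi$ be a closed point of an irreducible component $\Sigma_1$ of $\Sigma$.
We choose a complete discrete valuation ring $R$ with algebraically closed residue field,
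and a morphism $\Spec R\to\Sigma_1$ that maps the closed point to $\xi$
and the generic point to the generic point of $\Sigma_1$.
Using formal coordinates of $S$ centered at $x$, we obtain a deformation of the germ at $\xi$.
It is $\mu$-constant, because the resolution of the generic germ
specializes over a dense open subset of $\Sigma_1$.
By Theorem~\ref{thm:B}\,(1), the germ at $\xi$ is equisingular to the generic germ of $\Sigma_1$.
The assertion follows from the connectedness of $\Sigma$.
\end{proof}

Some hypothesis is necessary.
The equisingularity class of a reduced germ is determined by a finite jet of its equation.
So, if the hyperplanes separate jets of sufficiently high order at a point of $S$,
then Examples~\ref{ex:good} and~\ref{ex:E8} are realized by hyperplane sections.
In characteristic $2$, the $E_6$-stratum of $\CCC^\circ$ then meets the closure of the $A_6$-stratum.
In characteristic $3$, the $E_8$-stratum meets the closure of the $A_8$-stratum.

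\begin{remark}
In characteristic $3$, the exceptional pairs $(3,a)$ are those with $a=(3^\nu+1)/2$ and $\nu\ge 2$,
that is, $a=5,14,41,\dots$.
The pair $(3,4)$ is not among them.
Thus the theorem of L\^e--Ramanujam does hold for the $E_6$-points that occur
on general plane sections of dual varieties in characteristic $3$ (\cite{Sh3}),
although $3$ is not good for them.
\end{remark}

\end{document}
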